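\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\sL}{\mathscr L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\bS}{\mathbb S}
\newcommand{\bF}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\uR}{\underline R}
\newcommand{\sma}{\wedge}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\coeq}{coeq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Norms of modules via Day convolution]
{Norms of modules over $N_\infty$ ring spectra via Day convolution}
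\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Hill showed that the modules over an algebra for an
equivariant linear isometries operad form symmetric monoidal model
categories, linked by restrictions and by norms indexed on admissible
sets. We give a short proof. Modules are realized as diagrams of
orthogonal spectra on the category of inner product spaces whose
dimension is zero or countably infinite, and the smash product is Day
convolution. Associativity, unitality and the relations among the
norms are then formal, and the analysis of the linear isometries
operad reduces to two elementary lemmas. No cofibrancy hypothesis on
the algebra is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A symmetric monoidal category of spectra \cite{EKMM,MMSS} turns an
$E_\infty$ ring into a commutative monoid, whose modules then have a
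smash product of their own. For a finite group $G$, the modules over
a commutative monoid in orthogonal $G$-spectra carry more structure:
the norms of Hill, Hopkins and Ravenel provide smash products indexed
on finite $G$-sets \cite{HHR,HH}. Many equivariant ring spectra,
however, admit only some norm maps. They are algebras over $N_\infty$
operads \cite{BH15}, and in general they cannot be replaced by
commutative monoids. One expects their modules to have the norms that
the ring has.

Blumberg and Hill confirmed this for the linear isometries operad
$\sL_U$ of a possibly incomplete universe $U$
\cite[Theorems 1.1 and 1.3]{BH20}. In this paper, we give a short
proof of their result. Write $\iota_H^*$ for restriction to a
subgroup $H$.

\begin{theorem}[Blumberg--Hill]\label{thm:main}
Fix a finite group $G$, a $G$-universe $U$, and any $\sL_U$-algebra
$R$ in orthogonal $G$-spectra.
\begin{enumerate}
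\item Every subgroup $H$ has a symmetric monoidal model category
$\cM_H=\cM_{\iota_H^*R}$ of $\iota_H^*R$-modules, Quillen equivalent
to the category of operadic modules over $\iota_H^*R$.
\item Every inclusion $H\subseteq K$ has strong symmetric monoidal
norm and restriction functors
\[
N_H^K\colon\cM_H\to\cM_K
\qquad\text{and}\qquad
\iota_H^*\colon\cM_K\to\cM_H .
\]
The restriction is homotopical, and so is the norm when the $K$-set
$K/H$ is admissible for $U$.
\end{enumerate}
\end{theorem}

As in \cite{BH20}, a functor is \emph{homotopical} if it preserves
weak equivalences between cofibrant objects. Precomposing with
cofibrant replacement gives a functor that preserves all weak
equivalences. Norms and restrictions combine into internal norms.

\begin{definition}\label{def:internal}
The \emph{internal norm} of $X\in\cM_H$ indexed on a finite $H$-set
$T\cong\coprod_iH/K_i$ is the tensor product, in $\cM_H$,
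\[
N^TX=\bigotimes_iN_{K_i}^H\iota_{K_i}^*X .
\]
\end{definition}

\begin{theorem}[Blumberg--Hill]\label{thm:relations}
There are natural isomorphisms
\begin{enumerate}
\item $N_{H_2}^{H_3}N_{H_1}^{H_2}\cong N_{H_1}^{H_3}$ and
$\iota_{H_1}^*\iota_{H_2}^*\cong\iota_{H_1}^*$, for
$H_1\subseteq H_2\subseteq H_3$;
\item $N^{T_1\times T_2}\cong N^{T_1}N^{T_2}$, for finite $H$-sets
$T_1$ and $T_2$;
\item $\iota_K^*N^T\cong N^{\iota_K^*T}\iota_K^*$, for a finite $H$-set
$T$ and $K\subseteq H$.
\end{enumerate}
When the norms involved are indexed on admissible sets, these induce
the same relations between the derived functors.
\end{theorem}

The admissible norms are the expected ones. They take the free module
on a spectrum to the free module on its norm (Lemma~\ref{lem:free}),
and for strictly commutative $R$ they recover the usual relative norms
(Proposition~\ref{prop:strict}). The construction also rigidifies
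algebras.

\begin{corollary}\label{cor:algebras}
The category of $\sL_U$-algebras under $R$ is equivalent to a full
subcategory of the commutative monoids in $\cM_G$. Every commutative
monoid in $\cM_G$ receives a natural weak equivalence from an object
of this subcategory.
\end{corollary}

To explain the simplification, we recall the proof in \cite{BH20},
which adapts \cite{EKMM}. It begins with the operadic smash product of
spectra with an action of the monoid $\sL_U(1)$. This product has no
unit, so one passes to a subcategory of unital objects. Justifying
that step requires equivariant forms of the delicate results of
\cite[Chapters I and XI]{EKMM} on orbit spaces of the operad. The norm
is then defined by another coequalizer, and its properties rest on
further identities among spaces of isometries
\cite[Appendix A]{BH20}.

We obtain a unit by enlarging the category instead. The zero space and
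the inner product spaces of countably infinite dimension form a
symmetric monoidal category, so diagrams of spectra on it have a Day
convolution product with a strict unit. Every $\sL_U$-algebra extends
formally to a commutative monoid of diagrams. Norms are then indexed
tensor products, and their relations are instances of associativity
and symmetry. The homotopy theory is read off from the value of a
diagram at $U$. Two facts about isometries remain, both proved in
Appendix~\ref{app:lin}: an isomorphism $U^T\cong U$ makes norms of free
modules free, and a rotation gives the unit axiom. We analyze no orbit
spaces of the operad and use no model structure on algebras. From
equivariant stable homotopy theory we use only standard results about
orthogonal spectra, recalled in Section~\ref{sec:review}.

The ingredients have a long history. Boardman and Vogt \cite{BV}
obtained actions of the linear isometries operad from monoidal
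functors on inner product spaces, and our rotation is the classical
argument that spaces of isometries are contractible. Day convolution
\cite{Day} is the standard source of strictly commutative models
\cite{MMSS,SS}, and Lind \cite{Lind} compares the diagrammatic and
operadic products of spaces. The closest precursors of our product are
the unital and mixed variants of the operadic product in
\cite[Part V]{KM} and \cite[Chapter XIII]{EKMM}. Working with
$G$-objects and letting the universe enter only through the homotopy
theory follows \cite{EM,MM,HHR}. The isomorphism $U^T\cong U$ and its
use on free objects come from \cite{BH20}, and the filtration in
Section~\ref{sec:homnorm} comes from \cite{HHR}. What we add is the
choice of indexing category and the resulting proof.

Norms on module categories have since been constructed
$\infty$-categorically, by Bachmann and Hoyois \cite{BaH} in the
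motivic setting, by Yang \cite{Yang} for cyclic groups of prime order,
and in great generality by Quinn and Zhu \cite{QZ}. Those constructions
start from an $\infty$-categorical algebra and produce
$\infty$-categories. To deduce Theorem~\ref{thm:main} from them, one
would have to translate the input (compare \cite{LLP,Marc}) and
rigidify the output. Our argument needs neither step. Like that of
\cite{BH20}, it is specific to linear isometries operads.

\section{Review of admissible sets and indexed smash products}
\label{sec:review}

In this section, we fix notation and state the results that we quote.
Spaces are compactly generated and weak Hausdorff. Throughout, $G$ is
finite and $H$, $K$ denote subgroups. The universe $U$ is an orthogonal
$G$-representation of countable dimension which contains the trivial
representation and in which each irreducible constituent occurs
infinitely often.

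We write $\sL(V,W)$ for the space of all linear isometries $V\to W$,
with groups acting by conjugation. The operad $\sL_U$ has
$\sL_U(n)=\sL(U^n,U)$. An \emph{operadic module} over an
$\sL_U$-algebra $R$ is a spectrum $N$ with unital and associative
action maps
\[
\sL_U(n+1)_+\sma_{\Sigma_n}R^{\sma n}\sma N\to N,\qquad n\geq0 .
\]

For a finite $H$-set $T$, let $U^T=\bigoplus_{t\in T}U$, where $H$
permutes the summands and acts on each. The set $T$ is
\emph{admissible} if there is an $H$-equivariant isometry $U^T\to U$
\cite[\S4]{BH15}. Trivial sets are admissible, and a $K$-invariant
subset of an admissible $H$-set is an admissible $K$-set. Since
\[
U^{T_1\times T_2}\cong(U^{T_2})^{T_1}
\qquad\text{and}\qquad
U^{H_3/H_1}\cong\Ind_{H_2}^{H_3}U^{H_2/H_1},
\]
products of admissible sets are admissible, and $H_3/H_1$ is admissible
if $H_3/H_2$ and $H_2/H_1$ are.

Let $\Sp$ be the category of orthogonal spectra and $\Sp^H$ the
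category of $H$-objects in it. As a symmetric monoidal category,
$\Sp^H$ is equivalent to orthogonal $H$-spectra on a complete universe
\cite[V.1]{MM}. Its \emph{weak equivalences} are the stable
equivalences for the complete universe, whatever $U$ may be.

A \emph{$T$-diagram} in a category is a family of objects
$(Y_t)_{t\in T}$ with unital and associative action maps
$h\colon Y_t\to Y_{ht}$ for $h\in H$. Equivalently, it is an object with
an action of the stabilizer $H_t$ for one point $t$ in each orbit. For
a $T$-diagram $Y$ of spectra, $Y^{\sma T}=\bigwedge_tY_t$ is an
$H$-spectrum. For a map $j$ of $T$-diagrams, the pushout product
$j^{\square T}$ of the maps $j_t$ is a map of $H$-spectra.

\begin{theorem}[{\cite[\S\S A.4, B.3--B.5]{HHR}}]\label{thm:hhr}
The positive complete model structure on $\Sp^H$ is cofibrantly
generated, has the weak equivalences above, and satisfies the
following.
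\begin{enumerate}
\item It is a symmetric monoidal model category satisfying the monoid
axiom. Cofibrations are $h$-cofibrations, and smashing with a cofibrant
spectrum preserves weak equivalences.
\item Restriction to a subgroup preserves weak equivalences,
cofibrations and fibrations.
\item Let $T$ be a nonempty finite $H$-set and $j$ a map of
$T$-diagrams. If each $j_t$ is a cofibration in $\Sp^{H_t}$, then
$j^{\square T}$ is a cofibration in $\Sp^H$. The same holds for acyclic
cofibrations.
\item The map $S^{-V}\sma S^V\to\bS$ is a cofibrant approximation when
$V^H\neq0$. Its instance for $V=\bR^T$ is the $T$-fold smash power of
its instance for $V=\bR$.
\end{enumerate}
\end{theorem}

If $C\to\bS$ is a cofibrant approximation, then $Y\sma C\to Y$ is a weak
equivalence for every $Y$. Indeed, (1) gives this for cofibrant $Y$,
and then for all $Y$ because $C$ is cofibrant. We also use that
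$h$-cofibrations are preserved by smashing with any spectrum, by cobase
change and by transfinite composition. They are levelwise closed
inclusions, so every spectrum is small relative to them; see
\cite[\S A.5]{HHR} and \cite[\S2.4]{Hovey}.

\section{Point-set categories of modules}

In this section, we construct the module categories and the functors
between them.

\subsection{The point-set theory of $\sL$-diagrams}

Let $\sL$ be the topological category of real inner product spaces of
dimension zero or countably infinite, and linear isometries. It is
symmetric monoidal under direct sum. Each object is isomorphic to $0$
or to the underlying space of $U$.

\begin{definition}
Let $\cD$ be the category of continuous functors $\sL\to\Sp$, with the
Day convolution product
\[
(X\otimes X')(Z)=\int^{V,W}\sL(V\oplus W,Z)_+\sma X(V)\sma X'(W).
\]
For $V\in\sL$ and $Y\in\Sp$, put $F_VY=\sL(V,-)_+\sma Y$.
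\end{definition}

By Day's theorem \cite{Day}, $\cD$ is closed symmetric monoidal. Its
unit is the constant diagram $F_0\bS$, and limits and colimits are
formed objectwise. The functor $(V,Y)\mapsto F_VY$ from
$\sL^{\mathrm{op}}\times\Sp$ to $\cD$ is strong symmetric monoidal, and
the Yoneda lemma computes products with its values:
\begin{gather}
F_VY\otimes F_WY'\cong F_{V\oplus W}(Y\sma Y'),\label{eq:day}\\
(X\otimes F_WY)(Z)\cong\int^V\sL(V\oplus W,Z)_+\sma X(V)\sma Y .
\label{eq:shift}
\end{gather}

Let $\cD^H$ be the category of $H$-objects in $\cD$. When $H$ also acts
on $V$, we give $X(V)$ and $F_VY$ the diagonal actions. Then
$F_V\colon\Sp^H\to\cD^H$ is left adjoint to evaluation at $V$, and
\eqref{eq:day} and \eqref{eq:shift} are equivariant by naturality.

\begin{lemma}\label{lem:unit}
For all $X\in\cD^H$ and $Y\in\Sp^H$, the isometry $0\to U$ induces an
$H$-homotopy equivalence
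\[
(X\otimes F_UY)(U)\to(X\otimes F_0Y)(U)\cong X(U)\sma Y .
\]
\end{lemma}

\begin{proof}
Under \eqref{eq:shift}, the map is induced by the restrictions
$\sL(V\oplus U,U)\to\sL(V,U)$. By Lemma~\ref{lem:rotate}, these have
equivariant homotopy inverses and homotopies that are natural in $V$,
and so pass to the coend.
\end{proof}

\begin{remark}
A diagram with $X(0)=*$ is just a spectrum with an action of
$\sL_U(1)$. On such diagrams, $\otimes$ is the operadic smash product
of \cite{EKMM,BH20}. The unit $F_0\bS$ lies outside this subcategory.
\end{remark}

\subsection{Rings and modules}

\begin{proposition}\label{prop:rigid}
\leavevmode
\begin{enumerate}
\item Evaluation at $U$ takes commutative monoids in $\cD^H$ to
$\sL_U$-algebras in $\Sp^H$. It has a fully faithful left adjoint
$R\mapsto\uR$, whose essential image consists of the monoids $A$ for
which the unit $\bS\to A(0)$ is an isomorphism.
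\item Evaluation at $U$ takes $\uR$-modules to operadic $R$-modules. It
has a fully faithful left adjoint, whose essential image consists of
the modules with $M(0)=*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cP$ be the category of pairs $(A,M)$ of a commutative monoid in
$\cD^H$ and a module over it. Since $\otimes$ preserves colimits in each
variable, $\cP$ has reflexive coequalizers, formed objectwise.
Evaluation at $U$ is a functor $\cP\to\Sp^H\times\Sp^H$ with left
adjoint
\[
\Phi(X,Y)=(\Sym F_UX,\ \Sym F_UX\otimes F_UY),
\]
where $\Sym$ is the free commutative monoid. By \eqref{eq:day}, the
associated monad is
\[
\bT(X,Y)=\Bigl(\bigvee_{n\geq0}\sL_U(n)_+\sma_{\Sigma_n}X^{\sma n},\
\bigvee_{n\geq0}\sL_U(n+1)_+\sma_{\Sigma_n}X^{\sma n}\sma Y\Bigr),
\]
with multiplication given by direct sum and composition of isometries.
A $\bT$-algebra is therefore a pair $(R,N)$ of an $\sL_U$-algebra and an
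operadic module. The comparison functor from $\cP$ to $\bT$-algebras has
the usual left adjoint
\[
(R,N)\longmapsto(\uR,\underline N)=
\coeq\bigl(\Phi\bT(R,N)\rightrightarrows\Phi(R,N)\bigr),
\]
whose first component depends only on $R$.

At $U$, this coequalizer is the canonical presentation of the
$\bT$-algebra $(R,N)$, so the unit of the adjunction is an isomorphism.
At $0$, it is $(\bS,*)$, because $\sL(U^n,0)$ is empty for $n>0$. The
counit at $(A,M)$ is an isomorphism at $U$ by the triangle identity.
Hence it is an isomorphism exactly when $(A,M)$ has the value $(\bS,*)$
at $0$. Ignoring the second component gives (1), and fixing the first
gives (2).
\end{proof}

From now on, $R$ is an $\sL_U$-algebra in $\Sp^G$. The construction of
$\uR$ commutes with restriction to subgroups, which we often omit from
the notation.

\begin{definition}
Let $\cM_H=\cM_{\iota_H^*R}$ be the category of $\uR$-modules in
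$\cD^H$. The \emph{free module} on $Y\in\Sp^H$ is
$\bF Y=\uR\otimes F_UY$.
\end{definition}

The category $\cM_H$ is closed symmetric monoidal under the tensor
product $\otimes_R$ over $\uR$, with objectwise limits and colimits.
Forgetting part of the action defines the strong symmetric monoidal
functors $\iota_H^*$. The functor $\bF$ is left adjoint to evaluation at
$U$, and \eqref{eq:shift} gives
\begin{equation}\label{eq:E}
(\bF Y)(U)\cong E\sma Y,\qquad\text{where }E=(\bF\bS)(U).
\end{equation}
By Lemma~\ref{lem:unit}, this spectrum is homotopy equivalent to
$R\sma Y$.

\subsection{The point-set theory of the norm}

For a finite $H$-set $T$, let $\cM(T)$ be the category of $T$-diagrams
$M$ in $\cD$ in which each $M_t$ is an $\uR$-module and each map
$h\colon M_t\to M_{ht}$ is semilinear over $h\colon\uR\to\uR$. Choosing
one point $t$ in each orbit gives an equivalence
\begin{equation}\label{eq:orbits}
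\cM(T)\simeq\prod_{[t]\in T/H}\cM_{H_t}.
\end{equation}

Each automorphism $h$ of $\uR$ induces a symmetric monoidal automorphism
of the category of nonequivariant $\uR$-modules. Thus $h$-semilinear
maps can be tensored over $\uR$, and the associativity, symmetry and
unit isomorphisms are natural for such maps.

\begin{definition}
For $M\in\cM(T)$, let $\bigotimes_TM\in\cM_H$ be the tensor product over
$\uR$ of the modules $M_t$, on which $h$ acts by the tensor product of
the maps $M_t\to M_{ht}$. The empty product is $\uR$. The \emph{norm}
$N_H^K$ is the composite
\[
\cM_H\simeq\cM(K/H)\xrightarrow{\ \bigotimes_{K/H}\ }\cM_K .
\]
\end{definition}

By the naturality just noted, $\bigotimes_T$ is strong symmetric
monoidal. For the same reason, for any $H$-map $p\colon T\to T'$,
regrouping the factors is an equivariant isomorphism
\begin{equation}\label{eq:regroup}
\bigotimes_{t\in T}M_t\cong
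\bigotimes_{t'\in T'}\ \bigotimes_{t\in p^{-1}(t')}M_t .
\end{equation}
Regrouping by orbits shows that the internal norm $N^TX$ of
Definition~\ref{def:internal} is $\bigotimes_T$ of the constant family
at $X$.

Applying $\bF$ to each term of a $T$-diagram of spectra gives an object
of $\cM(T)$.

\begin{lemma}\label{lem:free}
Let $T$ be a nonempty admissible $H$-set. For a $T$-diagram $Y$ of
spectra and a map $j$ of such diagrams, there are natural isomorphisms
\[
\textstyle\bigotimes_T\bF Y\cong\bF(Y^{\sma T})
\qquad\text{and}\qquad
(\bF j)^{\square T}\cong\bF(j^{\square T}).
\]
\end{lemma}

\begin{proof}
For any family of spectra, \eqref{eq:day} gives
\[
\textstyle\bigotimes_T\bF Y\cong\uR\otimes F_{U^T}(Y^{\sma T}).
\]
This is natural in $\uR$, in $U$ and in each $Y_t$, and it is compatible
with permutations of $T$. It is therefore equivariant when $Y$ is a
$T$-diagram. Since $\uR\otimes F_{U^T}(-)$ preserves colimits, the same
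isomorphism identifies $(\bF j)^{\square T}$ with
$\uR\otimes F_{U^T}(j^{\square T})$. Finally, Lemma~\ref{lem:sum} gives
$F_{U^T}\cong F_U$.
\end{proof}

\section{Homotopical categories of modules}

In this section, we construct the model structures and show that the
admissible norms are homotopical.

\subsection{The homotopical theory of modules}

\begin{theorem}\label{thm:model}
The category $\cM_H$ is a cofibrantly generated symmetric monoidal
model category, in which a map is a weak equivalence or fibration
exactly when its value at $U$ is one in $\Sp^H$. Restriction to a
subgroup preserves weak equivalences, fibrations and cofibrations.
\end{theorem}

\begin{proof}
Let $I$ and $J$ be the generating cofibrations and acyclic cofibrations
of $\Sp^H$. By Kan's transfer theorem \cite[11.3.2]{Hirschhorn}, the
model structure exists provided that $\bF I$ and $\bF J$ permit the small
object argument and that relative $\bF J$-cell complexes are weak
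equivalences. Evaluation at $U$ preserves colimits. By \eqref{eq:E}, it
takes relative cell complexes for $\bF I$ and $\bF J$ to relative cell
complexes for $E\sma I$ and $E\sma J$. These are $h$-cofibrations, which
gives smallness. Those for $E\sma J$ are weak equivalences by the monoid
axiom.

It suffices to check the pushout product axiom on generators
\cite[4.2.5]{Hovey}. There it follows from the axiom in $\Sp^H$, since
Lemma~\ref{lem:free} for the trivial two-point set gives
$\bF i\mathbin\square\bF j\cong\bF(i\mathbin\square j)$.

For the unit axiom, let $C\to\bS$ be any cofibrant approximation. With
$0\to U$, it induces a map $\bF C\to\uR$. For any module $M$, the value of
$M\otimes_R\bF C\to M$ at $U$ is the composite
\begin{equation}\label{eq:unitaxiom}
(M\otimes F_UC)(U)\to M(U)\sma C\to M(U).
\end{equation}
The first map is a homotopy equivalence by Lemma~\ref{lem:unit}, and the
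second is a weak equivalence as noted after Theorem~\ref{thm:hhr}. The
case $M=\uR$ shows that $\bF C\to\uR$ is a cofibrant approximation, and
the general case gives the unit axiom.

Restriction commutes with colimits, with $\bF$ and with evaluation at
$U$, so the last statement follows from Theorem~\ref{thm:hhr}(2).
\end{proof}

In particular, the left adjoint $K_+\sma_H(-)\colon\cM_H\to\cM_K$ of
restriction is a left Quillen functor.

\begin{proposition}\label{prop:operadic}
Operadic $\iota_H^*R$-modules form a model category with weak
equivalences and fibrations detected in $\Sp^H$. Evaluation at $U$ is a
right Quillen equivalence from $\cM_H$ to this category.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rigid}(2), operadic modules are equivalent to
the full subcategory of $\cM_H$ where $M(0)=*$. This subcategory is
closed under limits and colimits and contains the free modules, so the
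transfer argument above applies to it unchanged. In the adjunction of
Proposition~\ref{prop:rigid}(2), the right adjoint preserves and detects
weak equivalences and fibrations, and the unit is an isomorphism. It is
therefore a Quillen equivalence.
\end{proof}

\subsection{The homotopical theory of the norm}\label{sec:homnorm}

We give $\cM(T)$ the product model structure from \eqref{eq:orbits}.

\begin{theorem}\label{thm:norm}
If $T$ is a nonempty admissible $H$-set, then
$\bigotimes_T\colon\cM(T)\to\cM_H$ preserves cofibrant objects and weak
equivalences between them.
\end{theorem}

\begin{proof}
We show that if $f\colon X\to X'$ is a cofibration with $X$ cofibrant,
then $\bigotimes_Tf$ is a cofibration, acyclic if $f$ is. Since
$\bigotimes_T*=*$, this shows that cofibrant objects are preserved, and
Ken Brown's lemma \cite[1.1.12]{Hovey} then gives the rest. We argue by
induction on $|T|$, for all subgroups $H$ at once.

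The functor $\bigotimes_T$ preserves retracts and filtered colimits. By
the small object argument, we may thus assume that $f$ is a pushout of
$\bF j$, where $j$ is a map of $T$-diagrams of spectra with each $j_t$ a
cofibration, acyclic in the acyclic case. For $S\subseteq T$ and
$0\leq k\leq|T|$, put
\[
Z(S)=\bigotimes_{t\in S}X'_t\ \otimes_R\ \bigotimes_{t\notin S}X_t
\qquad\text{and}\qquad
Z_k=\colim_{|S|\leq k}Z(S),
\]
the colimit being taken over inclusions of subsets. The group $H$ acts
on each $Z_k$, and $\bigotimes_Tf$ is the composite
$Z_0\to Z_1\to\dots\to Z_{|T|}$.

The map $Z_{k-1}\to Z_k$ is a pushout of the wedge, over subsets $S$ of
size $k$, of the maps $\colim_{S'\subsetneq S}Z(S')\to Z(S)$. Let $H_S$ be
the stabilizer of $S$. Collecting the subsets into orbits, this wedge
becomes
\begin{equation}\label{eq:layer}
\bigvee_{[S]}H_+\sma_{H_S}
\Bigl(f^{\square S}\otimes_R{\textstyle\bigotimes_{T\setminus S}}X\Bigr).
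\end{equation}
Both $S$ and $T\setminus S$ are admissible $H_S$-sets, and $S$ is
nonempty.

The pushout product preserves cobase change in each variable, so
$f^{\square S}$ is a pushout of $(\bF j)^{\square S}$. This holds
equivariantly, since pushouts are formed on underlying objects. By
Lemma~\ref{lem:free}, $(\bF j)^{\square S}\cong\bF(j^{\square S})$. By
Theorem~\ref{thm:hhr}(2) and (3), it follows that $f^{\square S}$ is a
cofibration in $\cM_{H_S}$, acyclic in the acyclic case.

The other factor $\bigotimes_{T\setminus S}X$ is the unit if $S=T$.
Otherwise it is cofibrant by the inductive hypothesis, since
restriction preserves cofibrant objects. In either case, tensoring with
it is a left Quillen functor, as is $H_+\sma_{H_S}(-)$. Hence
\eqref{eq:layer} is a cofibration, acyclic in the acyclic case, and so
is $\bigotimes_Tf$.
\end{proof}

The unit $\uR$ is not cofibrant, so we check separately that the derived
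norms preserve it.

\begin{lemma}\label{lem:normunit}
Let $T$ be a nonempty admissible $H$-set and $C=S^{-1}\sma S^1$. Then
$N^T$ takes the cofibrant approximation $\bF C\to\uR$ to a weak
equivalence.
\end{lemma}

\begin{proof}
The isomorphism of Lemma~\ref{lem:free} identifies the resulting map
with $\bF(C^{\sma T})\to\uR$. By Theorem~\ref{thm:hhr}(4),
$C^{\sma T}\to\bS$ is a cofibrant approximation, so
\eqref{eq:unitaxiom} applies with $M=\uR$.
\end{proof}

\section{The $G$-symmetric monoidal structure on modules}

In this section, we assemble the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:model} and
Proposition~\ref{prop:operadic}. For (2), both functors are strong
symmetric monoidal by construction. Restriction preserves all weak
equivalences by Theorem~\ref{thm:model}. The norm is homotopical by
Theorem~\ref{thm:norm} with $T=K/H$.
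\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
The relation between restrictions is an equality. For the other
relation in (1), extend $X\in\cM_{H_1}$ to an object of $\cM(H_3/H_1)$
and apply \eqref{eq:regroup} to $H_3/H_1\to H_3/H_2$. The inner products
form an object of $\cM(H_3/H_2)$ whose term at the identity coset is
$N_{H_1}^{H_2}X$, so the right side is $N_{H_2}^{H_3}N_{H_1}^{H_2}X$. For
(2), apply \eqref{eq:regroup} to the constant family at $X$ and the
projection $T_1\times T_2\to T_1$. In (3), both sides are the product of
the constant family indexed on $T$, with only the action of $K$
retained.

Restrictions, and norms indexed on nonempty admissible sets, preserve
cofibrant objects and weak equivalences between them. For $N^T$, this
uses that a constant family at a cofibrant module is cofibrant. The
derived functor of a composite of these functors is therefore the
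composite of their derived functors, and the relations descend.

It remains to consider the functor $N^\varnothing$, which is constant at
$\uR$. Since restriction preserves all weak equivalences, the only
composite that needs an argument is $N^{T_1}N^\varnothing$ with $T_1$
nonempty. This case is Lemma~\ref{lem:normunit}.
\end{proof}

The same reasoning gives the double coset formula in its usual form.
For subgroups $H,L\subseteq K$, regrouping $K/H$ into $L$-orbits yields
\[
\iota_L^*N_H^KX\cong\bigotimes_{LkH\in L\backslash K/H}
N_{L\cap kHk^{-1}}^L\,\iota_{L\cap kHk^{-1}}^*\,c_kX ,
\]
where $c_kX\in\cM_{kHk^{-1}}$ is the term at $kH$ of the family extending
$X$. This descends to derived functors when $K/H$ is admissible.

\begin{proof}[Proof of Corollary~\ref{cor:algebras}]
A commutative monoid in $\cM_G$ is a commutative monoid $A$ in $\cD^G$
under $\uR$. By Proposition~\ref{prop:rigid}(1), those with
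$A(0)\cong\bS$ via the unit are equivalent to $\sL_U$-algebras under $R$.
For any $A$, the counit $\underline{A(U)}\to A$ is an isomorphism at $U$,
and hence a weak equivalence.
\end{proof}

\section{An example: strictly commutative rings}

We end with a comparison that is not needed for the proofs above.
Suppose that $R$ is a commutative monoid in $\Sp^G$, regarded as an
$\sL_U$-algebra through the map to the commutative operad. Its ordinary
modules in $\Sp^H$ form a model category \cite{SchSh}, with relative
norms $X\mapsto R\sma_{N_H^KR}N_H^KX$.

\begin{proposition}\label{prop:strict}
There are strong symmetric monoidal left Quillen equivalences $Q$ from
the categories $\cM_H$ to the categories of ordinary $R$-modules in
$\Sp^H$, commuting with restrictions and norms.
\end{proposition}

\begin{proof}
The constant diagram $F_0R$ is a commutative monoid whose value at $U$
is the algebra $R$, so there is a map of monoids $\uR\to F_0R$. The
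functor $F_0$ has a strong symmetric monoidal left adjoint $\colim$,
given by Kan extension along $\sL\to*$. Hence $F_0$, viewed as a functor
from $R$-modules to $\cM_H$, has the strong symmetric monoidal left
adjoint
\[
QM=R\sma_{\colim\uR}\colim M .
\]
This formula is defined on nonequivariant modules and is natural for
semilinear maps. It therefore commutes with restrictions and with
indexed products over the ring, which are the relative norms.

The right adjoint preserves and detects weak equivalences and
fibrations, so it suffices to show that the unit $M(U)\to QM$ is a weak
equivalence for cofibrant $M$. For $M=\bF Y$, it is the homotopy
equivalence $(\bF Y)(U)\to R\sma Y$ of Lemma~\ref{lem:unit}. Both sides
preserve colimits and take generating cofibrations to $h$-cofibrations.
The gluing and colimit lemmas for $h$-cofibrations \cite[III.3.5]{MM}
extend the claim to cell modules, and hence to their retracts.
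\end{proof}

For $R=\bS$, this identifies the derived tensor product and admissible
norms on $\cD^H$ with the smash product and norms of genuine equivariant
spectra.

\appendix

\section{Two lemmas on linear isometries}\label{app:lin}

In this appendix, we prove the two facts about isometries used above.
The first also appears as \cite[Lemma A.1]{BH20}.

\begin{lemma}\label{lem:sum}
For a nonempty admissible $H$-set $T$, there is an $H$-equivariant
isometric isomorphism $U^T\cong U$.
\end{lemma}

\begin{proof}
The normalized diagonal embeds $U$ in $U^T$, and admissibility embeds
$U^T$ in $U$. The two $H$-representations thus have the same irreducible
constituents. Each has countably infinite multiplicity in $U$, and hence
in $U^T$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $G$ act by conjugation through the copies of $U$, and trivially on
$V\in\sL$. Then restriction
\[
r\colon\sL(V\oplus U,U)\to\sL(V,U)
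\]
is a $G$-homotopy equivalence, with inverse and homotopies natural
in~$V$.
\end{lemma}

\begin{proof}
Choose $G$-equivariant isometries $\alpha,\beta\colon U\to U$ with
orthogonal images. The space of equivariant isometries $U\to U$ is
contractible \cite[II.1.5]{LMS}, so we may also fix paths in it from the
identity to $\alpha$ and to $\beta$.

Any two isometries $p,q\colon Z\to U$ are now joined by a preferred path.
Follow the first fixed path from $p$ to $\alpha p$, then the rotation
\[
(\cos\theta)\,\alpha p+(\sin\theta)\,\beta q,
\qquad0\leq\theta\leq\pi/2,
\]
to $\beta q$, and then the second fixed path backwards to $q$. The
rotation consists of isometries because $\alpha$ and $\beta$ have
orthogonal images. The preferred path depends continuously on $(p,q)$.
It commutes with precomposition by isometries and with postcomposition
by elements of $G$.

Define $s\colon\sL(V,U)\to\sL(V\oplus U,U)$ by
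$s(p)(v,u)=\alpha p(v)+\beta(u)$. Both $r$ and $s$ are equivariant and
natural in $V$. The preferred paths from $rs(p)$ to $p$ and from $sr(q)$
to $q$ are therefore equivariant natural homotopies.
\end{proof}

\end{document}
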